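\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\tO}{\widetilde{\Omega}}
\newcommand{\tK}{\widetilde{K}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\nr}{\mathrm{nr}}
\newcommand{\van}{\mathrm{van}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\pr}{pr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
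\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Ceresa classes of pencils]{Ceresa classes of pencils: topological, infinitesimal, and unramified}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Ceresa cycle of a very general curve is a $2$-cycle which lies on an algebraic curve in the Jacobian, bounds in the Jacobian, and bounds on no algebraic surface. We show that the varieties of pencils $G^1_d$ produce cycles with the same behavior in dimension $2d-g+1$. The transcendental cohomology of $G^1_d$ which does not come from the Jacobian therefore reappears, in its entirety, in the refined unramified cohomology of the Jacobian. For a very general Jacobian of dimension $g\geq4$, it follows that the Bloch--Ogus differential $H^i(\cH^g)\to H^{i+2}(\cH^{g-1})$ is nonzero for every even $i\leq g-4$, and that there are at least $2^g-g^2+g-3$ independent unramified classes of degree $g$ modulo ordinary cohomology.
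\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a very general complex curve of genus $g\geq 3$ and let $J$ be its Jacobian. Ceresa \cite{Ceresa} proved that the homologically trivial cycle $C-C^-$ is not algebraically trivial. By work of Bloch and Ogus \cite{BO}, this is a statement about supports: the cycle bounds a topological $3$-chain in $J$, but no such chain lies on an algebraic surface.

One can ask for the same phenomenon in any dimension. Write $\cG_k(J)$ for the group of rational $k$-cycles which lie on an algebraic subset of dimension $k-1$ and bound in $J$, modulo those which bound on an algebraic subset of dimension $k$. Then $\cG_2(J)$ is the Griffiths group of $1$-cycles, tensored with $\Q$. At the other end, $\cG_{g-1}(J)$ is the unramified cohomology $H^g_{\nr}(J,\Q)$ modulo the image of $H^g(J,\Q)$. The groups in between are the corresponding quotients of Schreieder's refined unramified cohomology \cite{Schreieder}. Some elements of $\cG_k(J)$ are easy to write down: translate the Ceresa cycle along a $(k-2)$-cycle. The purpose of this paper is to show that there is a second source of classes, and that it sees the Brill--Noether theory of $C$.

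Let $G=G^1_d(C)$ be the variety of pencils of degree $d$, which is smooth and projective of dimension $\rho=2d-g-2$. Let $H^\rho_{\tr}(G)$ be the smallest Hodge substructure of $H^\rho(G,\Q)$ whose complexification contains $H^{\rho,0}(G)$. Denote by $B_d$ the quotient of $H^\rho_{\tr}(G)$ by the classes in it which are pulled back from $J$. Our main result is the following.

\begin{theorem*}[Theorem \ref{thm:main} and Proposition \ref{prop:size}]
Let $C$ be a very general curve of genus $g\geq 4$, and let $g/2+1\leq d\leq g-1$. Put $k=2d-g+1$ and $i=2(g-1-d)$. Then the dual of $B_d$ is canonically a subquotient of $\cG_k(J)$, and also of the image of the Bloch--Ogus differential
\[
d_2\colon H^i(J,\cH^g)\longrightarrow H^{i+2}(J,\cH^{g-1}).
\]
Moreover $\dim B_d\geq 2\binom{g}{\rho}-1>0$.
\end{theorem*}

For instance, when $g$ is even, any two of the minimal pencils on $C$ give a $3$-cycle which lies on an algebraic surface in $J$, bounds in $J$, and bounds on no threefold. When $g=5$, the first homology of the discriminant quintic of $C$ is a subquotient of $H^5_{\nr}(J,\Q)$. The classes we find are independent of everything pushed forward from the homology of a smooth projective $(k-1)$-fold, and in particular of the translates of Ceresa cycles.

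Three points of view enter.
\begin{itemize}
\item[-] \emph{Topology}: A $\rho$-cycle on $G$ sweeps out a $(\rho+2)$-cycle on the symmetric product $C_d$. If this bounds a chain, then the image of the chain in $J$ is closed, because the Abel map contracts every pencil. This is our $k$-cycle.
\item[-] \emph{Deformation theory}: The Schiffer variations at the $d$ points of a member of a pencil act on $H^1(C)$ by commuting operators of rank one, whose images satisfy exactly one linear relation. From this configuration we build a cohomology class on \emph{every} $k$-dimensional subvariety of $J$, compatibly with restriction. Pairing it with our cycles amounts to evaluating holomorphic $\rho$-forms on $G$ at the chosen pencil.
\item[-] \emph{Birational geometry}: The coniveau spectral sequence turns the resulting statement about supports into one about the cohomology of the function field of $J$ and of its subvarieties.
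\end{itemize}

Our starting point is the paper of Corey, Ellenberg, and Li \cite{CEL}, who study the Ceresa class by restricting it to a product of commuting Dehn twists. Schiffer variations play the role of the twists here, and a member of a pencil plays the role of a multicurve bounding a subsurface. Infinitesimal invariants of cycles go back to Griffiths, and Collino and Pirola \cite{CollinoPirola} evaluated that of the Ceresa cycle on deformations of rank one. Colombo and van Geemen \cite{CvG} discovered that pencils impose relations on the cycle $C$ modulo algebraic equivalence. The closest nonvanishing theorems are those of Nori \cite{Nori}, Fakhruddin \cite{Fakhruddin}, Ikeda \cite{Ikeda}, and Voisin \cite{Voisin}, all of which concern algebraic cycles. In higher degree, Ma \cite{Ma} and Schreieder \cite{Schreieder} relate unramified cohomology to Griffiths groups. Hu \cite{Hu1,Hu2} studies the parallel theory of Lawson homology, with nonvanishing examples derived from Griffiths groups. We do not know of an earlier appearance of Brill--Noether varieties in these theories.

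The theorem has two limitations. It concerns $k\geq3$, so it produces no new elements of the classical Griffiths group. And the proof differentiates the moduli of $C$, so it says nothing about curves over $\overline{\Q}$.

In \S\ref{sec:top} we construct the cycles. In \S\ref{sec:inf} we construct the cohomology classes which detect them, and in \S\ref{sec:pencil} we compute these classes on the universal pencil. The main theorem is deduced in \S\ref{sec:main}. In \S\ref{sec:ex} we estimate the size of $B_d$, give examples, and ask what happens for linear series of higher dimension.

\section{The topological class of a family of pencils}\label{sec:top}

\subsection{Homology with supports}\label{subsec:supports}
Singular homology and cohomology are taken with rational coefficients. For a map $Y\to Y'$, we write $H_*(Y',Y)$ and $H^*(Y',Y)$ for the relative groups, defined by the mapping cone. They carry functorial mixed Hodge structures \cite{Deligne}.

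Let $X$ be smooth and projective of dimension $g$. Write $H_k(X_{\leq e})$ for the direct limit of $H_k(Z)$ over the Zariski closed subsets $Z\subset X$ of dimension at most $e$, and set
\[
\cG_k(X)=\im\bigl(H_k(X_{\leq k-1})\to H_k(X_{\leq k})\bigr)\cap\ker\bigl(H_k(X_{\leq k})\to H_k(X)\bigr).
\]
By Poincar\'e duality, the kernel of $H_k(Z)\to H_k(X)$ is the cokernel of $H^{2g-k-1}(X)\to H^{2g-k-1}(X\setminus Z)$. Passing to the limit and comparing with the definition in \cite[\S1.2]{Schreieder}, we get
\begin{equation}\label{eq:nr}
\cG_k(X)\cong H^{g+i}_{i,\nr}(X,\Q)\big/\im H^{g+i}(X),\qquad i=g-k-1 .
\end{equation}
For $i=0$ the numerator is the usual unramified cohomology.

The filtration by dimension of support gives the spectral sequence
\[
E^1_{a,b}=H_{a+b}(X_{\leq a},X_{\leq a-1})\Longrightarrow H_{a+b}(X).
\]
It vanishes for $b<0$, because a smooth affine variety has no Borel--Moore homology in degrees below its dimension. By \cite{BO} we have $E^2_{a,b}=H^{g-a}(X,\cH^{g-b})$, where $\cH^m$ is the Zariski sheaf associated with $U\mapsto H^m(U)$.

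\subsection{Varieties of pencils}\label{subsec:BN}
From now on $C$ is very general of genus $g\geq4$. We use two properties: the moduli point of $C$ lies on no proper subvariety of $\mathcal M_g$ defined over $\Q$, and the Hodge group of its Jacobian is $\mathrm{Sp}_{2g}$. Fix $d$ with $g/2+1\leq d\leq g-1$, and put
\[
\rho=2d-g-2,\qquad k=\rho+3,\qquad n=d+1,\qquad q=g-d+1 .
\]
Choose a point $o\in C$, and use it to identify each $\Pic^m(C)$ with $J$. Let $C_m$ be the $m$-th symmetric product and $u\colon C_m\to J$ the Abel map.

We recall some Brill--Noether theory; see \cite{ACGH,Gieseker}. The Petri map of every line bundle on $C$ is injective, and every $G^r_m(C)$ is smooth of the expected dimension, or empty when that dimension is negative. In particular $G=G^1_d(C)$ is nonempty of pure dimension $\rho$. Let $P$ be the variety of pairs $(\ell,D)$ with $\ell\in G$ and $D\in\ell$. We have a commutative square
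\[
\begin{array}{ccc}
P&\xrightarrow{\ j\ }&C_d\\
{\scriptstyle\pi}\downarrow\ \ &&\ \ \downarrow{\scriptstyle u}\\
G&\xrightarrow{\ w\ }&J
\end{array}
\]
in which $\pi$ is a $\mathbb P^1$-bundle. The pencils with a base point form a locus of dimension at most $\rho-1$, and those contained in a net form a locus of dimension at most $\rho-(g-d+2)$. So the complete base-point-free pencils are dense in $G$.

Let $\pi^!\colon H_\rho(G)\to H_{\rho+2}(P)$ be the Gysin pullback. The projective bundle formula gives
\begin{equation}\label{eq:GP}
H_k(G,P)=\pi^!H_\rho(G)\cong H_\rho(G),\qquad H^k(G,P)\cong H^\rho(G)(-1).
\end{equation}

Fix $M\geq2g$. The variety $\bG=G^1_M(C)$ is a Grassmann bundle over $J$, and adding the fixed divisor $(M-d)o$ embeds $G$ in $\bG$. Define the \emph{vanishing homology} by
\[
H_\rho(G)_{\van}=\ker\bigl(H_\rho(G)\to H_\rho(\bG)\bigr).
\]

\begin{lemma}\label{lem:van}
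The image of $H_\rho(G)_{\van}$ in $H^\rho_{\tr}(G)^\vee$ is $B_d^\vee$.
\end{lemma}

\begin{proof}
The annihilator of the vanishing homology in $H^\rho_{\tr}(G)$ is $W=H^\rho_{\tr}(G)\cap\im H^\rho(\bG)$. By semisimplicity, every nonzero Hodge substructure of $H^\rho_{\tr}(G)$ has a nonzero $(\rho,0)$-part, so $W$ is generated by $W^{\rho,0}$. All holomorphic forms on $\bG$ come from $J$. Hence $W=H^\rho_{\tr}(G)\cap w^*H^\rho(J)$.
\end{proof}

\subsection{Construction of the class}

\begin{definition}
An \emph{$e$-pair} $(Z',Z)$ consists of Zariski closed sets $Z\subset C_d$ and $Z'\subset J$ of dimension at most $e$, with $j(P)\subset Z$ and $u(Z)\subset Z'$. We say that $\gamma\in H_k(Z')$ is \emph{attached to} $v\in H_\rho(G)=H_k(G,P)$ if $\gamma$ and $v$ have the same image in $H_k(Z',Z)$.
\end{definition}

This relation is linear in $(\gamma,v)$ and is preserved when the pair is enlarged.

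\begin{proposition}\label{prop:exists}
For each $v\in H_\rho(G)_{\van}$, there are a $(k-1)$-pair $(Z',Z)$ and a class $\gamma\in H_k(Z')$ which is attached to $v$ and maps to zero in $H_k(J)$.
\end{proposition}

\begin{proof}
The class $v$ is the boundary of a Borel--Moore class of degree $\rho+1$ on $\bG\setminus G$. By the affine vanishing used in \S\ref{subsec:supports}, this class is supported in dimension at most $\rho+1$. So $v$ dies on a closed set $S\subset\bG$ of dimension at most $\rho+1$ containing $G$. Then $\pi^!v$ dies on the universal pencil over $S$, and hence on the image $Z_0\subset C_M$ of that pencil. Note that $\dim Z_0\leq k-1$.

To return to $C_d$ we use the classical splitting of symmetric products, which was applied to cycles by Collino \cite{Collino}. For $x_1+\dots+x_M\in C_M$ and $A\subset\{1,\dots,M\}$, write $x_A=\sum_{a\in A}x_a$. Define a $0$-cycle on $C_d$ by
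\[
r(x_1+\dots+x_M)=\sum_{|A|\leq d}\ \sum_{A'\subset A}(-1)^{|A|-|A'|}\,\bigl[x_{A'}+(d-|A'|)o\bigr].
\]
The inner sum vanishes if $x_a=o$ for some $a\in A$. By M\"obius inversion, $r(D+(M-d)o)=[D]$ for every $D\in C_d$.

Let $Z$ be the set of all divisors $x_{A'}+(d-|A'|)o$ obtained from points of $Z_0$. It is closed, has dimension at most $k-1$, and contains $j(P)$. The map $r$ is continuous from $Z_0$ to the free topological abelian group on $Z$, so by the Dold--Thom theorem it induces $H_*(Z_0)\to H_*(Z)$. The composite $H_*(P)\to H_*(Z_0)\to H_*(Z)$ is $j_*$. Therefore $j_*\pi^!v=0$ in $H_{k-1}(Z)$. Taking $Z'=u(Z)$, we see that the image of $v$ in $H_k(Z',Z)$ lifts to some $\gamma\in H_k(Z')$.

It remains to correct the class of $\gamma$ in $J$. Since $\dim Z'<k$, the kernel of $H^k(J)\to H^k(Z')$ is a Hodge substructure whose complexification contains $H^{k,0}(J)$. We have $k<g$, and the primitive part of $H^k(J)$ is irreducible, so this kernel contains the primitive part. Thus the image of $\gamma$ in $H_k(J)=\wedge^kH_1(C)$ lies in $[C]\wedge(\wedge^{k-2}H_1(C))$. Every such class comes from $H_k(C^{k-1})$. As $k-1\leq d$, the map $C^{k-1}\to J$ factors through $C_d$. Enlarge $Z$ and $Z'$ by the images of $C^{k-1}$, and subtract the appropriate class from $\gamma$. The class subtracted comes from $H_k(Z)$, so the result is still attached to $v$.
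\end{proof}

\begin{definition}
A \emph{pencil class} is an element of $\cG_k(J)$ represented, on some $(k-1)$-pair, by a class attached to an element of $H_\rho(G)_{\van}$.
\end{definition}

The pencil classes form a subspace of $\cG_k(J)$. Their nonvanishing rests on the following statement, which is proved in the next two sections.

\begin{theorem}\label{thm:core}
For every $k$-pair $(Z',Z)$, the image of the restriction map
\[
H^k(Z',Z)\longrightarrow H^k(G,P)=H^\rho(G)(-1)
\]
contains $H^\rho_{\tr}(G)(-1)$.
\end{theorem}

\section{The infinitesimal class}\label{sec:inf}

\subsection{Schiffer variations}
Fix a complete base-point-free pencil $\ell_0\in G$ and a reduced member $p=p_1+\dots+p_d$ of it. For $I\subset[d]=\{1,\dots,d\}$, write $p_I=\sum_{i\in I}p_i$. Then
\begin{equation}\label{eq:circuit}
h^0(\cO(p))=2,\qquad h^0(\cO(p_I))=1\ \text{ for }I\neq[d],\qquad H^1(\cO(2p))=0 .
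\end{equation}
The last equality holds because $H^0(\omega_C(-2p))$ is the kernel of the Petri map, by the base-point-free pencil trick. Riemann--Roch gives $h^1(\cO(p))=q$.

The \emph{Schiffer variation} at $p_i$ is a generator $\xi_i$ of the kernel of $H^1(T_C)\to H^1(T_C(p_i))$. Since the moduli point of $C$ is generic over $\Q$, the Kodaira--Spencer map from the derivations of the field $\C$ to $H^1(T_C)$ is surjective. Choose a derivation $\partial_i$ of $\C$ with class $\xi_i$. This class is the obstruction to extending $\partial_i$ to a derivation of $\cO_C$. So $\partial_i$ has an extension $\widetilde\partial_i$ over $C\setminus p_i$ which, near $p_i$, differs from a regular extension by a vector field with a pole of order exactly one.

The derivations $\partial_i$ deform all complex varieties at once; this use of absolute differentials is familiar from \cite{EP}. Let $\Gamma$ be the vector space with basis $t_1,\dots,t_d$. For a smooth complex variety $Y$, push out $\Omega_{Y/\Q}$ along the map $\Omega_{\C/\Q}\to\Gamma$ given by $da\mapsto\sum\partial_i(a)t_i$. This yields an exact sequence of vector bundles
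\[
0\to\Gamma\otimes\cO_Y\to\tO_Y\to\Omega_Y\to0,
\]
contravariant in $Y$. A local splitting is the same thing as a local extension of each $\partial_i$ to $\cO_Y$. We write $\tO^m_Y=\wedge^m\tO_Y$ and $t_I=\bigwedge_{i\in I}t_i$.

\subsection{An algebra of forms}
By a \emph{system} $F$ on $Y$ we mean a family of complexes of vector bundles $F_I=[F^0_I\to F^1_I]$, indexed by $I\subset[d]$, together with compatible maps $F_I\to F_{I'}$ for $I\subset I'$ which are injective as maps of sheaves. The complex $\Sym^mF_I$ has $\Sym^{m-a}F_I^0\otimes\wedge^aF^1_I$ in degree $a$. Define
\[
\cB^m_Y(F)=\sum_I\,(t_I\wedge\tO_Y^{m-|I|})\otimes\Sym^mF_I\ \subset\ \tO^m_Y\otimes\Sym^mF_{[d]} .
\]
A local splitting of $\tO_Y$ identifies this complex with
\begin{equation}\label{eq:local}
\bigoplus_I\ t_I\otimes\Omega_Y^{m-|I|}\otimes\Sym^mF_I .
\end{equation}
In particular its terms are locally free. Since we are in characteristic zero, a map of systems which is a quasi-isomorphism for each $I$ induces a quasi-isomorphism on each $\cB^m_Y$.

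Let $(A^m(Y,F),\delta)$ be the total Dolbeault complex of $\cB^m_Y(F)$. The \emph{degree} of an element is its degree in this complex, and we give an element of degree $a$ the parity of $m+a$. With the Koszul sign rule, $\bigoplus_mA^m(Y,F)$ is then a supercommutative differential algebra. Elements of $A^1$ of degree $1$ are even, and those of degree $0$ are odd.

We will use the transgression formulas of Chern--Simons theory. If $x_0,x_1\in A^1$ are cocycles of degree $1$ and $\delta b=x_0-x_1$, put
\[
\tau(x_0,x_1;b)=b\sum_{a=0}^dx_0^ax_1^{d-a}\in A^n,\qquad\text{so that}\qquad\delta\tau(x_0,x_1;b)=x_0^n-x_1^n .
\]
Suppose also that $\delta b'=x_1-x_2$, and let $H$ be the sum of all monomials of degree $d-1$ in $x_0,x_1,x_2$. Expanding both sides shows that
\begin{equation}\label{eq:CS}
\tau(x_0,x_2;b+b')=\tau(x_0,x_1;b)+\tau(x_1,x_2;b')+\delta(bb'H).
\end{equation}

Let $N=H^1(C,\cO)$, the tangent space of $J$. Our basic system, defined on every $Y$, is the constant one
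\[
K_I=\bigl[H^0(\cO(p_I)/\cO)\to N\bigr],
\]
whose differential is the connecting map. By \eqref{eq:circuit}, the differential is injective for $I\neq[d]$, with cokernel $H^1(\cO(p_I))$ of dimension $g-|I|$. For $I=[d]$, the kernel is the line $H^0(\cO(p))/\C$ and the cokernel has dimension $q$. Consequently
\begin{equation}\label{eq:line}
H^q(\Sym^nK_{[d]})=\bigl(H^0(\cO(p))/\C\bigr)^{\otimes(n-q)}\otimes\wedge^qH^1(\cO(p))
\end{equation}
is a line; here $n-q=k-1$. Fix a map of complexes $\lambda\colon\Sym^nK_{[d]}\to\C[-q]$ which is nonzero on this line.

The bound on the dimension in Theorem \ref{thm:core} enters through the next lemma.

\begin{lemma}\label{lem:small}
If $\dim Y\leq k$, then multiplication by $t_{[d]}$ is a quasi-isomorphism
\[
\Omega^1_Y\otimes\Sym^nK_{[d]}\longrightarrow\cB^n_Y(K).
\]
\end{lemma}

\begin{proof}
For $I\neq[d]$, the summand of \eqref{eq:local} indexed by $I$ is quasi-isomorphic to
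\[
\Omega_Y^{n-|I|}\otimes\wedge^nH^1(\cO(p_I))[-n].
\]
The first factor vanishes unless $|I|\geq n-k=g-d$. The second vanishes unless $|I|\leq g-n=g-d-1$.
\end{proof}

The complex $\cB^1_Y(K)$ has injective differential. Its cokernel is the vector bundle
\[
\cN_Y=(\tO_Y\otimes N)\Big/\bigoplus_i\cO_Y\cdot t_i\otimes N_i,
\]
where $N_i\subset N$ is the image of $K^0_{\{i\}}$. Thus $\bH^1(Y,\cB^1_Y(K))=H^0(Y,\cN_Y)$.

\subsection{The differential of the Abel map}\label{subsec:abel}
Let $\cD\subset C_m\times C$ be the universal divisor, and $\pr$ the projection to $C_m$. The bundles
\[
V_I=\pr_*\bigl(\cO(\cD+p_I)/\cO(p_I)\bigr)
\]
have rank $m$. The natural maps between them are isomorphisms over the divisors disjoint from $p$. We identify $V_\emptyset$ with the tangent bundle of $C_m$ in such a way that the connecting map $V_\emptyset\to N\otimes\cO$ is $du$ \cite[Ch.~IV]{ACGH}. Define a system on $C_m$ by
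\[
\tK_I=\Bigl[\pr_*\bigl(\cO(\cD+p_I)/\cO\bigr)\longrightarrow(N\otimes\cO)\oplus V_I\Bigr],
\]
where the first component of the differential is the connecting map and the second is minus the projection. The inclusion $K_I\to\tK_I$ is a quasi-isomorphism, since its cokernel is the acyclic complex $[V_I\to V_I]$.

Letting $\widetilde\partial_i$ act on all factors of $C^m$ gives an extension of $\partial_i$ to $C_m$, regular at the divisors disjoint from $p$. These extensions split $\tO_{C_m}$ over a dense open set. The resulting projection $\tO^\vee_{C_m}\to T_{C_m}$ is a rational section $z_m$ of $\tO_{C_m}\otimes V_\emptyset$.

\begin{lemma}\label{lem:z}
The section $z_m$ extends to a global section of $\tO_{C_m}\otimes V_\emptyset+\sum_it_i\otimes V_{\{i\}}$, and so is a cocycle of degree $1$ in $A^1(C_m,\tK)$. For $m=d$, its value in the fiber of $\tO_{C_d}\otimes V_{[d]}$ at $p$ is $\sum_it_i\otimes v_i$, where $v_1,\dots,v_d$ is a basis of the fiber of $V_{[d]}$.
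\end{lemma}

\begin{proof}
Work on the symmetric product of an affine open set $U\subset C$ containing $p$; these cover $C_m$. Choose regular extensions $\widehat\partial_i$ on $U$. The difference $\eta_i=\widehat\partial_i-\widetilde\partial_i$ is a section of $T_U(p_i)$. In the splitting defined by the $\widehat\partial_i$ we have
\[
z_m=\mathrm{id}+\sum_it_i\otimes\eta_i^{(m)},
\]
where $\eta_i^{(m)}$ is the rational vector field on $C_m$ induced by $\eta_i$. If $\sigma$ is a local equation of $\cD$, then $\eta_i^{(m)}$ is, up to sign, the class of $\eta_i(\sigma)/\sigma$. This is a regular section of $V_{\{i\}}$.

Now take $m=d$. The fiber of $V_{[d]}$ at $p$ is $H^0(\cO(2p)/\cO(p))$, and the map from the fiber of $V_\emptyset$ is zero. For the divisor $p$, the function $\eta_i(\sigma)/\sigma$ has a double pole at $p_i$ and at most simple poles at the other points of $p$. So its class $v_i$ spans the summand at $p_i$.
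\end{proof}

\begin{lemma}\label{lem:y}
There is a cocycle $y\in A^1(J,K)$ of degree $1$ such that $u^*y$ and $z_d$ are cohomologous in $A^1(C_d,\tK)$.
\end{lemma}

\begin{proof}
Let $\bar z_m\in H^0(C_m,\cN_{C_m})$ be the class of $z_m$. Over the divisors disjoint from $p$, it is the image of $(1\otimes du)(z_m)$. The extensions of the $\partial_i$ are compatible with the addition maps $C_a\times C_b\to C_{a+b}$, and $u$ is additive. Hence the pullback of $\bar z_{a+b}$ is the sum of the pullbacks of $\bar z_a$ and $\bar z_b$, first on a dense open set and therefore everywhere.

The map $u\colon C_M\to J$ is a projective bundle, and there is an exact sequence
\[
0\to u^*\cN_J\to\cN_{C_M}\to\Omega_{C_M/J}\otimes N\to0 .
\]
The image of $\bar z_M$ in the last term is the restriction of $du$ to the vertical tangent bundle, which is zero. So $\bar z_M$ descends to $J$. By additivity, its restriction to $C_d+(M-d)o$ differs from $\bar z_d$ by a constant section, pulled back from a point. Subtracting this constant gives a section of $\cN_J$ which pulls back to $\bar z_d$. Let $y$ be a Dolbeault representative.
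\end{proof}

\subsection{Construction of the class}\label{subsec:psi}
Write $z=z_d$, and choose $b\in A^1(C_d,\tK)$ with $\delta b=u^*y-z$. The power $z^n$ takes values in $\wedge^nV_{[d]}$. As $V_{[d]}$ has rank $d<n$, we get
\[
z^n=0,\qquad\text{and hence}\qquad u^*y^n=\delta\tau(u^*y,z;b).
\]
Since $A^n(C_d,K)\subset A^n(C_d,\tK)$ is a quasi-isomorphism, there is an $h\in A^n(C_d,K)$ such that
\begin{equation}\label{eq:h}
\delta h=u^*y^n,\qquad h-\tau(u^*y,z;b)\ \text{ is exact in }A^n(C_d,\tK).
\end{equation}
Thus $(y^n,h)$ is a relative cocycle of degree $n$ for $u\colon C_d\to J$.

Consider a map $Y\to Y'$ of smooth projective varieties of dimension at most $k$, lying over $C_d\to J$. Pull back $(y^n,h)$, invert the quasi-isomorphism of Lemma \ref{lem:small}, and apply $\lambda$. The result is a class
\[
\psi_{Y',Y}\in\bH^{k-1}(Y',Y;\Omega^1)=\gr_F^1H^k(Y',Y;\C).
\]
The cocycle and both maps commute with pullback on the level of complexes. The definition therefore applies unchanged when $Y$ and $Y'$ are cubical varieties whose components are smooth and projective of dimension at most $k$, and it is functorial for these.

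\begin{proposition}\label{prop:extends}
For every $k$-pair $(Z',Z)$, the class $\psi_{G,P}$ lies in the image of
\[
\gr^1_FH^k(Z',Z;\C)\longrightarrow\gr^1_FH^k(G,P;\C).
\]
\end{proposition}

\begin{proof}
By \cite[Expos\'e~I]{GNPP}, the square formed by $P,G,Z,Z'$ has a cubical hyperresolution $P_\bullet,G_\bullet,Z_\bullet,Z'_\bullet$ whose components are smooth and projective of dimension at most $k$. Hyperresolutions compute cohomology together with its Hodge filtration, and $\gr^1_F$ is the hypercohomology of $\Omega^1[-1]$. So $\psi_{Z'_\bullet,Z_\bullet}$ is an element of $\gr^1_FH^k(Z',Z;\C)$. Both this class and $\psi_{G,P}$ pull back to $\psi_{G_\bullet,P_\bullet}$, and pullback from $(G,P)$ to $(G_\bullet,P_\bullet)$ is an isomorphism.
\end{proof}

\section{The infinitesimal class of a pencil}\label{sec:pencil}

By \eqref{eq:GP} and Serre duality, $\psi_{G,P}$ is an element of
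\[
H^{\rho+1}(P,\Omega_{P/G})=H^\rho(G,\cO_G)=H^0(G,\omega_G)^\vee .
\]
This section is devoted to identifying it.

\begin{proposition}\label{prop:eval}
The class $\psi_{G,P}$ is a nonzero multiple of evaluation at $\ell_0$, with respect to any trivialization of the fiber of $\omega_G$ there.
\end{proposition}

The idea is to lift $\psi_{G,P}$ to a complex which is acyclic away from the single point $x=(\ell_0,p)$ of $P$.

\subsection{A Koszul complex}
We pull back $V_I$, $\tK$, $y$, $z$, $b$, and $h$ to $P$, keeping their names. Every component of $P$ contains a divisor disjoint from $p$, so $\tK$ is still a system.

Let $T=T_{P/G}$. Its fiber at $(\ell,D)$ is spanned by a nonconstant function $f\in H^0(\cO(D))$ defining $\ell$, taken modulo constants. The differential $dj$ embeds $T$ in $\tK^0_\emptyset=V_\emptyset$ by sending $f$ to its principal part. Since $du\circ dj$ vanishes on $T$, we obtain a subsystem
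\[
L_I=[T\to V_I]\subset\tK_I .
\]
As $n\geq d$, the complex $\Sym^nL_I$ is a twist of the Koszul complex of the map $T\to V_I$. Put $\cL=\Sym^nL_{[d]}$.

\begin{lemma}\label{lem:koszul}
For $I\neq[d]$, the complex $\Sym^nL_I$ is acyclic. The cohomology sheaves of $\cL$ are supported at $x$, the one in degree $d$ has length one, and the differential of $\cL$ vanishes in the fiber at $x$.
\end{lemma}

\begin{proof}
The map $T\to V_I$ vanishes at $(\ell,D)$ exactly when $f\in H^0(\cO(p_I))$. By \eqref{eq:circuit}, this never happens for $I\neq[d]$, and for $I=[d]$ it happens only at $x$.

It remains to see that the zero scheme is reduced at $x$. Let $s_i$ be a local coordinate on $C$ centered at $p_i$. A divisor $D$ near $p$ consists of points $s_i=a_i$, and the $a_i$ are coordinates on $C_d$. The bundle $V_{[d]}$ has the local basis $e_i=1/\bigl(s_i(s_i-a_i)\bigr)$. Near $x$, the function $f$ has principal parts $r_i/(s_i-a_i)$ with $r_i\neq0$, so its image in $V_{[d]}$ is $\sum r_ia_ie_i$. The zero scheme is thus the fiber $j^{-1}(p)$. This fiber is the projective space of $H^0(\cO(p))/\C$, which is a reduced point.
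\end{proof}

The maps $L\to\tK\leftarrow K$ and $\lambda$ define a morphism in the derived category of $P$,
\[
\mu\colon\cL\longrightarrow\Sym^n\tK_{[d]}\simeq\Sym^nK_{[d]}\otimes\cO_P\longrightarrow\cO_P[-q].
\]

\begin{lemma}\label{lem:mu}
The morphism $\mu$ is nonzero.
\end{lemma}

\begin{proof}
Pass to derived fibers at $x$, where $L_{[d]}$ has zero differential. The map $L_{[d]}\to\tK_{[d]}$ induces on cohomology the maps
\[
T|_x\to H^0(\cO(p))/\C,\qquad V_{[d]}|_x=H^0(\cO(2p)/\cO(p))\to H^1(\cO(p)).
\]
The first is an isomorphism. The second is the connecting map, which is surjective because $H^1(\cO(2p))=0$. Therefore the degree $q$ term $T^{n-q}\otimes\wedge^qV_{[d]}$ of $\cL$ has a fiber at $x$ which surjects onto the line \eqref{eq:line}.
\end{proof}

\subsection{Localization of the class}
For a system $F$ on $P$, replacing $\tO_P$ by $\pi^*\tO_G$ in the definition of $\cB^m_P(F)$ gives a subcomplex. We call Dolbeault forms with values in this subcomplex \emph{horizontal}. They form a differential subalgebra, and $y$ is horizontal because $uj=w\pi$.

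The quotient of $\cB^1_P(F)$ by its horizontal part is $\Omega_{P/G}\otimes F_\emptyset$. Let $\cQ(F)$ be the quotient of $\cB^n_P(F)$ by its horizontal part. Locally it is
\[
\bigoplus_I\ t_I\otimes\Omega_{P/G}\otimes\pi^*\Omega_G^{d-|I|}\otimes\Sym^nF_I .
\]
By the proof of Lemma \ref{lem:small} and by Lemma \ref{lem:koszul}, the natural inclusion
\begin{equation}\label{eq:Q}
\Omega_{P/G}\otimes\Sym^nF_{[d]}\longrightarrow\cQ(F)
\end{equation}
is a quasi-isomorphism for each of the systems $F=K,\tK,L$.

Since $R\pi_*\cO_P=\cO_G$, the relative group $\bH^n(G,P;\cB^n(K))$ is $\bH^{d}(P,\cQ(K))$. Up to sign, this identification sends $(y^n,h)$ to the class $[h]$ of $h$ modulo horizontal forms. So $\psi_{G,P}$ is obtained from $[h]$ by inverting \eqref{eq:Q} and applying $\lambda$.

\begin{lemma}\label{lem:theta}
The image of $[h]$ in $\bH^d(P,\cQ(\tK))$ is also the image of a nonzero class $\theta\in\bH^d(P,\cQ(L))$.
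\end{lemma}

\begin{proof}
The cocycle $z$ lies in $A^1(P,L)$, and its image in $\Omega_{P/G}\otimes V_\emptyset$ is the map $dj\colon T\to V_\emptyset$. Choose a $C^\infty$ section $b'$ of $\tO_P\otimes T$ which lifts $\pm\mathrm{id}\in\Omega_{P/G}\otimes T$. For the appropriate sign, the cocycle
\[
y'=z+\delta b'\in A^1(P,L)
\]
is horizontal.

In $A^1(P,\tK)$ we have $\delta(b-b')=y-y'$, which is horizontal. So the image of $b-b'$ in the Dolbeault complex of $\Omega_{P/G}\otimes\tK_\emptyset$ is a cocycle of degree $0$. The differential of $\tK_\emptyset$ is injective on fibers, so this image is zero; that is, $b-b'$ is horizontal. It follows that $\tau(y,y';b-b')$ is horizontal. By \eqref{eq:h} and \eqref{eq:CS},
\[
h\equiv\tau(y,z;b)\equiv\tau(y',z;b')
\]
modulo exact and horizontal forms. The last form lies in $A^n(P,L)$, and its differential $y'^{\,n}$ is horizontal. Let $\theta$ be its class in $\bH^d(P,\cQ(L))$.

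To see that $\theta\neq0$, map $\cQ(L)$ to $(\tO^n_P/\pi^*\tO^n_G)\otimes\cL$ and restrict to the point $x$. This kills forms of positive Dolbeault degree, and the target has zero differential by Lemma \ref{lem:koszul}. By Lemma \ref{lem:z}, the value of $z$ at $x$ is $\sum t_i\otimes v_i$. The value of $y'$ is the same, because the differential of $L_{[d]}$ vanishes at $x$. Hence $\theta$ maps to
\[
n\,b'(x)\Bigl(\sum_it_i\otimes v_i\Bigr)^{d}=\pm\,n!\ b'(x)\wedge t_{[d]}\otimes v_1\wedge\dots\wedge v_d .
\]
This is nonzero, since the $v_i$ form a basis and $b'(x)$ has nonzero image in $\Omega_{P/G}\otimes T$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:eval}]
Using \eqref{eq:Q}, regard $\theta$ as a nonzero element of $\bH^d(P,\Omega_{P/G}\otimes\cL)$. Lemma \ref{lem:theta} says that $\psi_{G,P}=\pm\mu(\theta)$.

Let $\alpha\in H^0(G,\omega_G)$. As $\omega_P=\pi^*\omega_G\otimes\Omega_{P/G}$, the product $\pi^*\alpha\cdot\theta$ lies in $\bH^d(P,\omega_P\otimes\cL)$. By Lemma \ref{lem:koszul}, this group is the space of sections of a skyscraper sheaf of length one at $x$. Thus $\pi^*\alpha\cdot\theta=\alpha(\ell_0)\,\epsilon$ for a generator $\epsilon$ which does not depend on $\alpha$, and
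\[
\langle\psi_{G,P},\alpha\rangle=\pm\,\alpha(\ell_0)\int_P\mu(\epsilon).
\]
We have $\dim P-d=-q$, so Serre duality gives a perfect pairing
\[
\bH^d(P,\omega_P\otimes\cL)\times\Hom(\cL,\cO_P[-q])\longrightarrow\C .
\]
Both spaces are lines, and $\mu\neq0$ by Lemma \ref{lem:mu}. Therefore $\int_P\mu(\epsilon)\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:core}]
The image of $H^k(Z',Z)$ has the form $W(-1)$ for a Hodge substructure $W\subset H^\rho(G)$. By Propositions \ref{prop:extends} and \ref{prop:eval}, the subspace $W^{0,\rho}\subset H^0(G,\omega_G)^\vee$ contains evaluation at $\ell_0$. The pencil $\ell_0$ was an arbitrary point of a dense subset of $G$, and $W$ does not depend on it. So $W^{0,\rho}=H^{0,\rho}(G)$. Taking complex conjugates, we conclude that $W\supset H^\rho_{\tr}(G)$.
\end{proof}

\section{The unramified class}\label{sec:main}

We first record a consequence of Theorem \ref{thm:core} which allows two kinds of error term.

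\begin{proposition}\label{prop:detect}
Let $(Z',Z)$ be a $k$-pair, and let $\gamma\in H_k(Z')$ be attached to $v\in H_\rho(G)$. Suppose that $\gamma=\gamma_1+\gamma_2$, where $\gamma_1$ is supported on a closed subset $Y_1\subset Z'$ of dimension at most $k-2$, and $\gamma_2$ is pushed forward from a smooth projective variety $Y_2$. Then $v$ annihilates $H^\rho_{\tr}(G)$.
\end{proposition}

\begin{proof}
Let $U$ be the kernel of $H^k(Z',Z)\to H^k(Y_1)$. Since $\dim Y_1\leq k-2$, we have $\gr_F^1H^k(Y_1;\C)=0$ by \cite[Th\'eor\`eme~8.2.4]{Deligne}. So $U$ and $H^k(Z',Z)$ have the same $\gr^1_F$. By Theorem \ref{thm:core}, the image of $U$ in $H^\rho(G)(-1)$ still contains the whole of $H^{0,\rho}(G)$ after complexification, and hence contains $H^\rho_{\tr}(G)(-1)$.

The target is pure of weight $k-1$, so by strictness $W_{k-1}U$ has the same image as $U$. Elements of $W_{k-1}U$ annihilate $\gamma_1$ by the definition of $U$. They annihilate $\gamma_2$ because $H^k(Y_2)$ is pure of weight $k$. They therefore annihilate the image of $v$ in $H_k(Z',Z)$.
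\end{proof}

\begin{theorem}\label{thm:main}
Let $C$ be a very general curve of genus $g\geq4$, and let $g/2+1\leq d\leq g-1$.
\begin{enumerate}
\item Sending a pencil class attached to $v$ to the functional $\langle v,\cdot\rangle$ on $H^\rho_{\tr}(G)$ defines a linear surjection from the space of pencil classes in $\cG_k(J)$ onto $B_d^\vee$.
\item This map kills every pencil class which is also the pushforward of a homology class on a smooth projective variety of dimension at most $k$.
\item This map factors through a subspace of the image of
\[
d_2\colon H^i(J,\cH^g)\to H^{i+2}(J,\cH^{g-1}),\qquad i=2(g-1-d).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Any equality in $H_k(J_{\leq k})$ already holds in $H_k(Z')$ for some $Z'$ of dimension at most $k$. So Proposition \ref{prop:detect}, applied to a large enough pair, shows that the map in (1) is well defined and proves (2). Its image is $B_d^\vee$ by Proposition \ref{prop:exists} and Lemma \ref{lem:van}.

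For (3), use the spectral sequence of \S\ref{subsec:supports}. A pencil class $\gamma$ comes from $H_k(J_{\leq k-1})$, so it defines a permanent cycle $[\gamma]\in E^2_{k-1,1}$. We have $[\gamma]=0$ exactly when $\gamma$ lies in the image of $H_k(J_{\leq k-2})\to H_k(J_{\leq k})$. By Proposition \ref{prop:detect}, the map in (1) depends only on $[\gamma]$.

Since $\gamma$ vanishes in $H_k(J)$, the class $[\gamma]$ vanishes in $E^\infty$. The rows with $b<0$ are zero, so $[\gamma]$ lies in the image of the differential $E^2_{k+1,0}\to E^2_{k-1,1}$. As $g-k-1=i$, this is the stated differential.
\end{proof}

\begin{remark}
Let $\zeta$ be a homologically trivial algebraic $1$-cycle on $J$, such as the Ceresa cycle. Let $Y$ be a smooth projective variety of dimension $k-2$ mapping to $J$, and let $\beta\in H_{k-2}(Y)$. The Pontryagin product $\zeta*\beta$ is an element of $\cG_k(J)$. It is pushed forward from the product of $Y$ with the normalization of the support of $\zeta$. By part (2), $B_d^\vee$ is still a subquotient after dividing $\cG_k(J)$ by all such classes.
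\end{remark}

\section{Examples}\label{sec:ex}

To make Theorem \ref{thm:main} quantitative we need the size of $B_d$. A \emph{standard set-valued tableau} with labels $1,\dots,g$ distributes these labels among the boxes of a Young diagram, leaving no box empty, so that each label is smaller than those in the boxes to its right and below it. Let $t(g,d)$ be the number of such tableaux on the $2\times q$ rectangle. Chan and Pflueger \cite{ChanPflueger} and Anderson, Chen, and Tarasca \cite{ACT} proved that $\chi(G,\cO_G)=(-1)^\rho\,t(g,d)$ for a general curve. Equivalently, $\chi(G,\omega_G)=t(g,d)$.

\begin{proposition}\label{prop:size}
We have $\dim B_d\geq t(g,d)-1$ and $t(g,d)\geq2\binom g\rho$.
\end{proposition}

\begin{proof}
Note that $q\geq2$. Cut $1,\dots,g$ into $2q-1$ consecutive nonempty intervals, the second of length $m\geq2$. Put the first interval in the upper left box. Divide the second between the two neighboring boxes, in any of $2^m-2$ ways. Put the other intervals in the remaining boxes, column by column. The resulting tableaux are distinct, and $2^m-2\geq2\binom m2$. Hence
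\begin{equation}\label{eq:count}
t(g,d)\geq\sum_{m=2}^{\rho+2}(2^m-2)\binom{g-m-1}{2q-3}\geq2\sum_{m=2}^{\rho+2}\binom m2\binom{g-m-1}{2q-3}=2\binom{g}{2q}=2\binom g\rho .
\end{equation}

If $\rho=0$, then $G$ consists of $t(g,d)$ points and $\dim B_d=t(g,d)-1$. Suppose $\rho>0$. The map $w\colon G\to J$ is generically finite. By the generic vanishing theorem \cite{GL}, the twist of $\omega_G$ by a general element of $\Pic^0(G)$ has no higher cohomology. Semicontinuity then gives $h^{\rho,0}(G)\geq t(g,d)$. The holomorphic $\rho$-forms pulled back from $J$ span a space of dimension at most $\binom g\rho$. Counting the types $(\rho,0)$ and $(0,\rho)$, we find
\[
\dim B_d\geq2\Bigl(t(g,d)-\binom g\rho\Bigr)\geq t(g,d).\qedhere
\]
\end{proof}

As $d$ runs through its range, $i=2(g-1-d)$ runs through the even integers between $0$ and $g-4$. So the differential $d_2$ is nonzero on $H^i(J,\cH^g)$ for all of these.

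\begin{example}
Let $g=2d-2$. Then $G$ is the finite set of minimal pencils, whose cardinality is the Catalan number $\frac1d\binom{2d-2}{d-1}$. The space $B_d^\vee$ consists of the $0$-cycles of degree zero on $G$. For distinct pencils $\ell$ and $\ell'$, the class attached to $[\ell]-[\ell']$ is a $3$-cycle on an algebraic surface in $J$. It bounds in $J$, but no multiple of it bounds on an algebraic threefold. For $g=4$, the two trigonal pencils give in this way a class in $H^4_{\nr}(J,\Q)$ which does not come from $H^4(J,\Q)$.
\end{example}

\begin{example}
Let $d=g-1$. Then $G$ is a resolution of the singular locus of the theta divisor. Here $q=2$, and the first sum in \eqref{eq:count} equals $2^g-g^2+g-2$. By \eqref{eq:nr},
\[
\dim\bigl(H^g_{\nr}(J,\Q)/\im H^g(J,\Q)\bigr)\geq2^g-g^2+g-3 .
\]
When $g=5$, the curve $G$ is an \'etale double cover of the plane quintic $\Delta$ which parametrizes the singular quadrics containing the canonical curve, and the Prym variety of this cover is $J$ \cite[Ch.~VI, Exercises~F]{ACGH}. Thus $B_4\cong H^1(\Delta)$, and the $12$-dimensional space $H_1(\Delta)$ is a subquotient of $H^5_{\nr}(J,\Q)$.
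\end{example}

\begin{remark}
Lemmas \ref{lem:small} and \ref{lem:koszul} use that $p$ moves in a pencil while no proper subdivisor of $p$ does. For a member of a net this fails, and our argument gives no information. Yet the vanishing homology of $G^r_d$ makes sense for every $r$, and it sweeps out cycles on $C_d$ which the Abel map contracts. Does the transcendental cohomology of every Brill--Noether variety of $C$, modulo that of $J$, occur in the refined unramified cohomology of $J$?
\end{remark}

\end{document}
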